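\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\def\V{\Vert}

\keywords{Commuting nonexpansive mappings, approximate fixed points, asymptotically isometric copies of $\ell_1$, variable exponents, variable Lebesgue spaces, reflexivity.}

\begin{document}

\title[Common approximate fixed points]{Commuting nonexpansive mappings without common approximate fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A long-standing question asks whether two commuting nonexpansive self-mappings of a closed convex bounded subset of a Banach space always have a common approximate fixed point sequence. We show that the answer is negative. There are two commuting isometries $S,T$ of a convex weakly compact set $K\subset L^1[0,1]$, each with a fixed point, such that $\V Sx-Tx\V=\diam K>0$ for every $x\in K$. By means of a sequence of exponents tending to $1$, we then construct counterexamples in every Banach space containing an asymptotically isometric copy of $\ell_1$. In particular, the answer is negative in $\ell_1$, and in a space which is both locally uniformly convex and uniformly convex in every direction. Together with known fixed point theorems, this settles the question for each closed subspace of $L^1[0,1]$, where the answer is positive exactly for the reflexive ones, and for each variable Lebesgue space, where it is positive exactly in the absence of an isometric copy of $\ell_1$.
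\end{abstract}

\maketitle

\section{Introduction}

Approximate fixed points are the starting point of most arguments in Metric Fixed Point Theory. Let $C$ be a nonempty closed convex bounded subset of a Banach space $X$ and let $T:C\to C$ be nonexpansive, that is, $\V Tx-Ty\V\le\V x-y\V$ for all $x,y\in C$. For $x_0\in C$ and $0<t<1$, the contraction $x\mapsto tx_0+(1-t)Tx$ has a fixed point, which $T$ moves by at most $t\diam C$. So there is always a sequence $(x_n)\subset C$ with $\V x_n-Tx_n\V\to0$, whatever the geometry of $X$. The geometry matters only when a true fixed point is wanted. The space $X$ has the fixed point property (FPP) if every such $T$ has a fixed point, and the weak fixed point property ($w$-FPP) if this is so whenever $C$ is weakly compact.

\medskip

Fixed point theorems usually extend from one mapping to commuting families. F.~Browder \cite{Br} proved this in uniformly convex spaces, and R.~Bruck \cite{Bruck} showed that the FPP itself forces two commuting nonexpansive mappings to have a common fixed point. The corresponding question for approximate fixed points is the following:

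\medskip

\begin{quote}
{\it Let $S,T:C\to C$ be nonexpansive mappings with $ST=TS$. Is there a sequence $(x_n)\subset C$ such that $\V x_n-Sx_n\V\to0$ and $\V x_n-Tx_n\V\to 0$?}
\end{quote}

\medskip

This problem is the subject of A.~Wi\'snicki's paper \cite{Wi}; see also \cite{BW,GK}. Through Bruck's theorem, every advance on the FPP gives a new positive case. Thus the answer is affirmative in P.K.~Lin's renorming of $\ell_1$ \cite{Lin}, in the nonreflexive Nakano spaces of T.~Dom\'{\i}nguez Benavides and M.~Jap\'on \cite{DJ} and, according to two preprints of 2026, in all reflexive spaces \cite{OA} and in all variable Lebesgue spaces without isometric copies of $\ell_1$ \cite{DJL}. In the opposite direction, the closest work we know is that of G.~Schechtman \cite{Sch}. Building on D.~Alspach's example \cite{Al}, he found a commuting sequence of nonexpansive mappings on a convex weakly compact subset of $L^1[0,1]$ with no common fixed point. Any finitely many of his mappings do have a common fixed point, so the question above is not affected. To our knowledge, no counterexample was known in any Banach space.

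\medskip

We answer the question in the negative and locate the counterexamples in the classical spaces. The cutoff in our main construction resembles an estimate in \cite[Section 4]{DJ}. There, the FPP of the Nakano space $\ell^{p_n}$, with $p_n>1$ and $p_n\to1$, rests on two features of the function $t^p$: for each fixed $p>1$ it is negligible with respect to $t$ near the origin, and yet it approaches $t$ as $p\to1$. Here the exponent appears in the mappings instead of the norm. It allows us to switch off a correction where it would spoil commutativity, while keeping almost all its effect elsewhere, at a cost of order $p-1$ in the Lipschitz constant.

\medskip

The paper is arranged as follows.

\medskip

The second section fixes the terminology and recalls Bruck's theorem. We also observe that any two nonexpansive self-mappings of $C$, commuting or not, have points which they both move by little more than $\frac12\diam C$.

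\medskip

The third section deals with weakly compact domains. We give a short counterexample in $L^1[0,1]$ in which the bound $\frac12\diam C$ is attained. Hence commutativity brings no improvement at all.

\medskip

That example depends on the measure being atomless. The fourth section contains our main result: {\it every Banach space containing an asymptotically isometric copy of $\ell_1$ has a closed convex bounded subset carrying two commuting nonexpansive mappings without a common approximate fixed point sequence}. This strengthens the theorem of P.~Dowling and C.~Lennard \cite{DL} that such spaces fail the FPP.

\medskip

In the last section we characterize the variable Lebesgue spaces and the subspaces of $L^1[0,1]$ in which the question has a positive answer, and we discuss renormings and some open problems. The preprints \cite{DJL,OA} are used only there. The proofs in Sections 3 and 4 are self-contained.

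\section{Preliminaries and common fixed points}

All Banach spaces are real, all convex sets are nonempty, and $s^+=\max\{s,0\}$.

\begin{definition}
Let $C$ be a closed convex bounded subset of a Banach space $X$ and let $S,T:C\to C$. The joint displacement of $S$ and $T$ is
$$
d(S,T):=\inf_{x\in C}\max\{\V x-Sx\V,\V x-Tx\V\}.
$$
We say that $X$ has the common approximate fixed point property (CAFPP) if $d(S,T)=0$ for every such $C$ and all commuting nonexpansive mappings $S,T:C\to C$. If this is only required for weakly compact $C$, we speak of the $w$-CAFPP.
\end{definition}

The question in the Introduction asks whether every Banach space has the CAFPP.

\begin{lem}\label{bounds}
Let $C$ be closed, convex and bounded and let $S,T:C\to C$ be nonexpansive. Then
$$
\frac12\inf_{x\in C}\V Sx-Tx\V\le d(S,T)\le\frac12\diam C.
$$
\end{lem}

\begin{proof}
The first estimate is the triangle inequality. For the second one, the mapping $R=\frac12(S+T)$ is a nonexpansive self-mapping of $C$, so $\V x_n-Rx_n\V\to0$ for some sequence $(x_n)\subset C$. Both $\V x_n-Sx_n\V$ and $\V x_n-Tx_n\V$ are at most $\V x_n-Rx_n\V+\frac12\V Sx_n-Tx_n\V$.
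\end{proof}

The positive results will come from the following case of Bruck's theorem.

\begin{theorem}\cite[Theorem 1]{Bruck}\label{bruck}
Let $C$ be a closed convex subset of a Banach space which is either weakly compact, or bounded and separable. Assume that every nonexpansive self-mapping of every closed convex subset of $C$ has a fixed point. Then every commuting family of nonexpansive self-mappings of $C$ has a common fixed point.
\end{theorem}

\begin{cor}\label{positive}
If $X$ has the FPP (resp.\ the $w$-FPP), then any two commuting nonexpansive self-mappings of a closed convex bounded (resp.\ convex weakly compact) subset of $X$ have a common fixed point. In particular, $X$ has the CAFPP (resp.\ the $w$-CAFPP).
\end{cor}

\begin{proof}
The weakly compact case is immediate. In the bounded case, let $C_0$ be a singleton in $C$ and let $C_{k+1}$ be the closed convex hull of $C_k\cup S(C_k)\cup T(C_k)$. The closure of $\bigcup_kC_k$ is convex, separable and invariant under $S$ and $T$, so Theorem \ref{bruck} applies to it.
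\end{proof}

Finally, $X$ contains an asymptotically isometric copy (a.i.c.) of $\ell_1$ if there are a sequence $(z_i)\subset X$ and a null sequence $(\kappa_i)\subset(0,1)$ such that
\begin{equation}\label{aic}
\sum_{i=1}^\infty(1-\kappa_i)|t_i|\le\left\V\sum_{i=1}^\infty t_iz_i\right\V\le\sum_{i=1}^\infty|t_i|\qquad\mbox{for all }(t_i)\in\ell_1.
\end{equation}
An isometric copy of $\ell_1$ is, of course, an a.i.c. of $\ell_1$.

\section{Weakly compact domains: a counterexample in $L^1[0,1]$}

Both of our constructions follow one scheme. We look for a nonexpansive mapping $J:C\to C$ and an isometry $\pi:C\to C$ such that
\begin{equation}\label{scheme}
J\pi J=\pi JJ\qquad\mbox{and}\qquad\inf_{x\in C}\V Jx-\pi Jx\V>0.
\end{equation}
The first condition says precisely that $S=J$ and $T=\pi J$ commute. By Lemma \ref{bounds}, the second one gives $d(S,T)>0$. Notice that $J$ is required to commute with $\pi$ only on the range of $J$.

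\medskip

Let $\Omega=\{-1,1\}\times[-1,1]^{\mathbb N}$ carry the product of the uniform probabilities. This is an atomless standard probability space, so $L^1(\Omega)$ is isometric to $L^1[0,1]$. For $\omega=(\omega_0,\omega_1,\omega_2,\dots)\in\Omega$ put
$$
\theta\omega:=(-\omega_0,\omega_2,\omega_3,\dots).
$$
The map $\theta$ preserves the measure, and $\omega_1$ is independent of $\theta\omega$. The order interval
$$
K:=\{x\in L^1(\Omega):|x|\le1\mbox{ a.e.}\}
$$
is convex and weakly compact, and its diameter is $2$. Define $J:K\to K$ by
$$
(Jx)(\omega):=\begin{cases}\phantom{-}1&\mbox{if }\omega_1\le x(\theta\omega),\\-1&\mbox{otherwise.}\end{cases}
$$
Thus $J$ rounds $x$ to $\pm1$ by means of a new random threshold. Operators of this kind are not new: they are variants of Alspach's mapping \cite{Al} and were used by Schechtman \cite{Sch}.

\begin{lem}\label{round}
The mapping $J$ is an isometry and $|Jx|=1$ a.e. for every $x\in K$. If $|y|=1$ a.e., then $Jy=y\circ\theta$.
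\end{lem}

\begin{proof}
Given $\theta\omega$, the values $(Jx)(\omega)$ and $(Jy)(\omega)$ differ when $\omega_1$ lies between $x(\theta\omega)$ and $y(\theta\omega)$. This has probability $\frac12|x-y|(\theta\omega)$, and then they differ by $2$. Integrating, $\V Jx-Jy\V_1=\V x-y\V_1$. The other assertions follow from the definition, since $-1<\omega_1<1$ a.e.
\end{proof}

We can now answer the question.

\begin{theorem}\label{weak}
There are a convex weakly compact set $K\subset L^1[0,1]$ and commuting isometries $S,T:K\to K$, each of which has a fixed point, such that
$$
\V Sx-Tx\V_1=\diam K=2\qquad\mbox{for all }x\in K.
$$
Consequently $d(S,T)=\frac12\diam K$, and every Banach space containing $L^1[0,1]$ isometrically fails the $w$-CAFPP.
\end{theorem}

\begin{proof}
Take $S=J$ and $T=-J$. For $x\in K$, Lemma \ref{round} applied to $y=\pm Jx$ gives
$$
STx=J(-Jx)=-(Jx)\circ\theta=-J(Jx)=TSx.
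$$
Moreover, $\V Sx-Tx\V_1=2\V Jx\V_1=2$, and Lemma \ref{bounds} yields $d(S,T)=1$. The constant function $1$ is fixed by $S$. The function $y(\omega)=\omega_0$ satisfies $y\circ\theta=-y$, so it is fixed by $T$.
\end{proof}

This argument cannot be repeated in $\ell_1$. Over a purely atomic measure the $\pm1$-valued functions form a totally disconnected set, so a continuous mapping from a convex set into it is constant. Besides, weakly compact subsets of $\ell_1$ are compact, so $\ell_1$ has the $w$-CAFPP by Schauder's theorem and Corollary \ref{positive}.

\section{Variable exponents and asymptotically isometric copies of $\ell_1$}

Over an atomic measure we can only round approximately, whereas the identity in (\ref{scheme}) has to be exact. We will use two approximate roundings. One of them breaks the symmetry $\pi$ and the other commutes with it. The exponent $p$ will serve to apply the first one only to those elements which are not already almost rounded.

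\medskip

In this section a {\it discrete space} is a countable probability space in which every point has positive measure. For a discrete space $\Omega$, let $E(\Omega)$ be the space of pairs $x=(a,b)$ of integrable functions, normed by $\V x\V=\int|a|+\int|b|$. Its normalized atoms form a basis which is isometrically equivalent to the unit vector basis of $\ell_1$, or to a finite part of it. Put
$$
Q(\Omega):=\{(a,b)\in E(\Omega):0\le a,b\le1\},\qquad\pi(a,b):=(b,a).
$$
For $x=(a,b)\in Q(\Omega)$ we consider
$$
\begin{array}{ll}
m(x):=\displaystyle\int(a+b)=\V x\V,\qquad&f(x):=\displaystyle\int\big(a(1-a)+b(1-b)\big),\\[3mm]
u(x):=\displaystyle\int\min\{a,b\},&v(x):=\displaystyle\int(a+b-1)^+.
\end{array}
$$
Here $f$ measures how far $a$ and $b$ are from being characteristic functions, and $u$ measures their overlap. The four functions are $1$-Lipschitz on $Q(\Omega)$ and invariant under $\pi$. The function $m$ is affine, $v$ is convex, and
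\begin{equation}\label{basic}
0\le f\le m,\qquad v\le u,\qquad\V x-\pi x\V=2m(x)-4u(x).
\end{equation}
If $\Lambda$ is another discrete space, we regard functions on $\Omega$ as functions on $\Omega\times\Lambda$ which do not depend on the second variable. This preserves the norm, $\pi$, $m$, $f$, $u$ and $v$.

\medskip

We need three lemmas. The first one is a discrete version of the rounding of Section 3, with an error proportional to the number being rounded.

\begin{lem}\label{scalar}
For every $\delta\in(0,1)$ there are a discrete space $\Lambda$ and functions $r(s):\Lambda\to[0,1]$, $0\le s\le1$, such that for all $s,s'\in[0,1]$:
\begin{itemize}
\item[$i)$] $\int r(s)=s$, and $r(s)\le r(s')$ if $s\le s'$. Hence $\int|r(s)-r(s')|=|s-s'|$.
\item[$ii)$] $\int|r(s)-s|\le2s(1-s)$.
\item[$iii)$] $\int r(s)(1-r(s))\le\delta s$.
\item[$iv)$] $\int\min\{r(s),1-r(1-s')\}\le(s+s'-1)^++\delta s$.
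\end{itemize}
\end{lem}

\begin{proof}
The intervals $I_k=\big((1+\delta)^{-k-1},(1+\delta)^{-k}\big]$, $k\ge0$, form a partition of $(0,1]$. Let $\Lambda=\{0,1,2,\dots\}$, where $k$ has measure $|I_k|$, and define
$$
r(s)(k):=\frac{|I_k\cap(0,s]|}{|I_k|}.
$$
Assertion $i)$ is clear. Since $r(s)$ is a conditional expectation of $\chi_{(0,s]}$, we have $\int|r(s)-s|\le\int_0^1|\chi_{(0,s]}-s|=2s(1-s)$, which is $ii)$.

The value $r(s)(k)$ is $0$ or $1$ unless $s$ is an interior point of $I_k$. There is at most one such exceptional $k$, and it satisfies $|I_k|=\delta(1+\delta)^{-k-1}\le\delta s$. This proves $iii)$. At every other $k$,
$$
\min\{r(s),1-r(1-s')\}=\big(r(s)-r(1-s')\big)^+.
$$
By $i)$, the integral of the right-hand side over $\Lambda$ is $(s+s'-1)^+$. The exceptional point contributes at most $\delta s$, and $iv)$ follows.
\end{proof}

Given $\delta$ and a discrete space $\Omega$, define $P,A:Q(\Omega)\to Q(\Omega\times\Lambda)$ by
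$$
P(a,b):=\big(r(a),r(b)\big),\qquad A(a,b):=\big(r(a),1-r(1-b)\big),
$$
where $r(a)$ denotes the function $(\omega,k)\mapsto r(a(\omega))(k)$. Thus $P$ fills the interval from the same end for $a$ and $b$, while $A$ fills it from opposite ends.

\begin{lem}\label{two}
The mappings $P$ and $A$ are isometries and preserve $m$. Moreover, for every $x\in Q(\Omega)$:
\begin{itemize}
\item[$a)$] $P\pi x=\pi Px$, \ $u(Px)=u(x)$ \ and \ $f(Px)\le\delta m(x)$.
\item[$b)$] $\V Ax-x\V\le2f(x)$ \ and \ $u(Ax)\le v(x)+\delta m(x)$.
\end{itemize}
\end{lem}

\begin{proof}
We apply Lemma \ref{scalar} at each $\omega$ and integrate over $\Omega$. The first sentence follows from $i)$. In $a)$, the first identity is obvious, the second holds because $\min\{r(s),r(s')\}=r(\min\{s,s'\})$, and the inequality comes from $iii)$. The first inequality in $b)$ follows from $ii)$ with $s=a(\omega)$ and with $s=1-b(\omega)$. The second one follows from $iv)$.
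\end{proof}

We now bring in the exponent. For $1<p<2$ and $x\in Q(\Omega)$ put
$$
t(x):=\frac{f(x)}{m(x)}\quad(t(0):=0),\qquad\lambda(x):=\big(t(x)^{p-1}-(p-1)\big)^+.
$$
Both numbers belong to $[0,1]$, and $f(x)=t(x)m(x)$. Define $B:Q(\Omega)\to Q(\Omega\times\Lambda)$ by
$$
Bx:=(1-\lambda(x))\,x+\lambda(x)\,Ax.
$$
The correction $Ax-x$ has norm at most $2m(x)t(x)$, while $Bx-x$ has norm at most $2m(x)t(x)^p$. This is the passage from $t$ to $t^p$ described in the Introduction.

\begin{lem}\label{exponent}
Let $\tau(p):=(p-1)^{1/(p-1)}$. The mapping $B$ preserves $m$, and for all $x,y\in Q(\Omega)$:
\begin{itemize}
\item[$a)$] $Bx=x$ whenever $f(x)\le\tau(p)m(x)$.
\item[$b)$] $\V Bx-Ax\V\le4(p-1)m(x)$.
\item[$c)$] $\V Bx-By\V\le\big(1+4(p-1)\big)\V x-y\V$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\epsilon=p-1$. The mapping $B$ preserves $m$ because $A$ does and $m$ is affine. If $t(x)\le\tau(p)$ then $\lambda(x)=0$, which proves $a)$.

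Let us prove $b)$. Put $t=t(x)$. We have $1-\lambda(x)\le1-t^\epsilon+\epsilon$. By convexity $t^p\ge1+p(t-1)$, so $t-t^p\le\epsilon(1-t)\le\epsilon$. Lemma \ref{two}.b) now gives
$$
\V Bx-Ax\V=(1-\lambda(x))\V Ax-x\V\le2m(x)\,(t-t^p+\epsilon t)\le4\epsilon\,m(x).
$$

For $c)$ we may assume that $t(y)\le t(x)$. Write
$$
Bx-By=(1-\lambda(x))(x-y)+\lambda(x)(Ax-Ay)+(\lambda(x)-\lambda(y))(Ay-y).
$$
Since $A$ is an isometry, the sum of the first two terms has norm at most $\V x-y\V$. If $t(y)=0$, then $f(y)=0$ and the third term vanishes. Otherwise, the concavity of $t\mapsto t^\epsilon$ gives
$$
0\le\lambda(x)-\lambda(y)\le t(x)^\epsilon-t(y)^\epsilon\le\epsilon\,t(y)^{\epsilon-1}\big(t(x)-t(y)\big).
$$
As $\V Ay-y\V\le2m(y)t(y)$ and $t(y)^\epsilon\le1$, the norm of the third term is at most $2\epsilon\,m(y)\big(t(x)-t(y)\big)$. Finally, $m$ and $f$ are $1$-Lipschitz, so
$$
m(y)\big(t(x)-t(y)\big)=t(x)\big(m(y)-m(x)\big)+f(x)-f(y)\le2\V x-y\V.
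$$
\end{proof}

We are ready for the main theorem. In its last step the Lipschitz constants are absorbed by decreasing weights, as in the proof of Dowling and Lennard \cite{DL} that an a.i.c. of $\ell_1$ fails the FPP.

\begin{theorem}\label{main}
Let $X$ be a Banach space containing an asymptotically isometric copy of $\ell_1$ and let $0<\eta<1$. There are a closed convex set $C\subset X$ with $\diam C\le2$ and mappings $S,T:C\to C$ such that:
\begin{itemize}
\item[$1)$] $ST=TS$.
\item[$2)$] $\V Sx-Sy\V<\V x-y\V$ and $\V Tx-Ty\V<\V x-y\V$ whenever $x\ne y$.
\item[$3)$] $\V Sx-Tx\V\ge2(1-\eta)$ for all $x\in C$.
\end{itemize}
In particular $d(S,T)\ge1-\eta$, and $X$ fails the CAFPP.
\end{theorem}

\begin{proof}
Choose exponents $p_n=1+\epsilon_n$, $n\ge0$, with $\epsilon_n>0$ and
$$
s:=\sum_{n=0}^\infty\epsilon_n\le\frac{\eta}{17}.
$$
The proof has three steps.

\medskip

Step 1: One mapping for each exponent.

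\medskip

Let $\delta_n:=\min\{\epsilon_n,\tau(p_{n+1})\}$ and let $\Lambda_n$ be given by Lemma \ref{scalar} for $\delta_n$. Let $\Omega_0$ be a single point and $\Omega_{n+1}:=\Omega_n\times\Lambda_n\times\Lambda_n$. Denote by
$$
A_n,B_n:Q(\Omega_n)\to Q(\Omega_n\times\Lambda_n),\qquad P_n:Q(\Omega_n\times\Lambda_n)\to Q(\Omega_{n+1})
$$
the mappings defined above with $\delta=\delta_n$ and $p=p_n$, and put $J_n:=P_nB_n$. By Lemmas \ref{two} and \ref{exponent}, for $x,y\in Q(\Omega_n)$,
\begin{equation}\label{lip}
m(J_nx)=m(x),\qquad\V J_nx-J_ny\V\le(1+4\epsilon_n)\V x-y\V.
\end{equation}
In particular $J_n0=0$. Since $u$ is $1$-Lipschitz, the same lemmas give
\begin{equation}\label{overlap}
u(J_nx)=u(B_nx)\le u(A_nx)+4\epsilon_nm(x)\le v(x)+5\epsilon_nm(x).
\end{equation}
We claim that
\begin{equation}\label{comm}
J_{n+1}\pi J_n=\pi J_{n+1}J_n.
\end{equation}
Indeed, let $y=J_nx$. By Lemma \ref{two}.a), $f(y)\le\delta_nm(y)\le\tau(p_{n+1})m(y)$, and the same is true for $\pi y$. Lemma \ref{exponent}.a) shows that $B_{n+1}y=y$ and $B_{n+1}\pi y=\pi y$. Therefore
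$$
J_{n+1}\pi y=P_{n+1}\pi y=\pi P_{n+1}y=\pi J_{n+1}y.
$$

\medskip

Step 2: An invariant convex set.

\medskip

Let $E$ be the $\ell_1$-sum of the spaces $E(\Omega_n)$, $n\ge0$, and let $\pi$ act on $E$ coordinatewise. Put $\beta_n:=5\sum_{k<n}\epsilon_k$, so that $0=\beta_0\le\beta_n\le5s$. Let $D$ be the set of all $x=(x_n)\in E$ such that
$$
x_n\in Q(\Omega_n)\ \mbox{ and }\ v(x_n)\le\beta_nm(x_n)\ \mbox{ for all }n,\qquad\sum_{n=0}^\infty m(x_n)=1.
$$
The set $D$ is a closed subset of the unit sphere of $E$ and $\pi(D)=D$. It is convex because $v$ is convex and $m$ is affine. It contains the element with $x_0=(1,0)$ and $x_n=0$ for $n\ge1$. For $x\in D$ define
$$
Jx:=(0,J_0x_0,J_1x_1,\dots).
$$
From (\ref{basic}), (\ref{lip}) and (\ref{overlap}) we get
\begin{equation}\label{inv}
v(J_nx_n)\le u(J_nx_n)\le\beta_{n+1}m(x_n)=\beta_{n+1}m(J_nx_n),
\end{equation}
so $J(D)\subset D$. The first two coordinates of $J\pi Jx$ and of $\pi JJx$ are zero, and the others agree by (\ref{comm}). Hence
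\begin{equation}\label{commJ}
J\pi J=\pi JJ\quad\mbox{on }D.
\end{equation}
Moreover, (\ref{basic}) and (\ref{inv}) imply that
\begin{equation}\label{sep}
\V J_nx_n-\pi J_nx_n\V\ge2(1-10s)\,m(x_n)\qquad\mbox{for all }x\in D,\ n\ge0.
\end{equation}

\medskip

Step 3: Transfer to $X$.

\medskip

Let $(z_i)$ and $(\kappa_i)$ satisfy (\ref{aic}). Choose pairwise disjoint infinite sets $N_n\subset\mathbb N$, $n\ge0$, such that $\kappa_i\le\epsilon_n$ for $i\in N_n$. Let $U_n:E(\Omega_n)\to X$ be a bounded linear operator sending the normalized atoms of $E(\Omega_n)$ to distinct vectors $z_i$ with $i\in N_n$. Put $\gamma_0:=1$ and $\gamma_{n+1}:=(1-6\epsilon_n)\gamma_n$, so that $1-6s\le\gamma_n\le1$. Define $U:E\to X$ by $Ux:=\sum_n\gamma_nU_nx_n$. By (\ref{aic}),
\begin{equation}\label{U}
\sum_{n=0}^\infty\gamma_n(1-\epsilon_n)\V x_n\V\le\V Ux\V\le\sum_{n=0}^\infty\gamma_n\V x_n\V\qquad\mbox{for all }x\in E.
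\end{equation}
Thus $U$ is an isomorphism onto its range, and $C:=U(D)$ is closed and convex with $\diam C\le2$. Define $S,T:C\to C$ by
$$
S(Ux):=UJx,\qquad T(Ux):=U\pi Jx\qquad(x\in D).
$$
They commute by (\ref{commJ}), which is $1)$.

Let $x\ne y$ in $D$. Since $\pi$ is an isometry of each $E(\Omega_n)$, it follows from (\ref{lip}) and (\ref{U}) that both $\V UJx-UJy\V$ and $\V U\pi Jx-U\pi Jy\V$ are at most
\begin{eqnarray*}
\sum_{n=0}^\infty\gamma_{n+1}(1+4\epsilon_n)\V x_n-y_n\V&\le&\sum_{n=0}^\infty\gamma_n(1-2\epsilon_n)\V x_n-y_n\V\\
&<&\sum_{n=0}^\infty\gamma_n(1-\epsilon_n)\V x_n-y_n\V\ \le\ \V Ux-Uy\V.
\end{eqnarray*}
This proves $2)$. Finally, (\ref{sep}) and (\ref{U}) give, for every $x\in D$,
\begin{eqnarray*}
\V UJx-U\pi Jx\V&\ge&\sum_{n=0}^\infty\gamma_{n+1}(1-\epsilon_{n+1})\V J_nx_n-\pi J_nx_n\V\\
&\ge&2(1-6s)(1-s)(1-10s)\ \ge\ 2(1-17s)\ \ge\ 2(1-\eta),
\end{eqnarray*}
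which is $3)$. The last assertion follows from Lemma \ref{bounds}.
\end{proof}

By Lemma \ref{bounds}, a nonexpansive pair on a set of diameter at most $2$ has joint displacement at most $1$. So the estimate in Theorem \ref{main} is optimal up to $\eta$ in each of these spaces. Taking $X=\ell_1$, we see that neither the Schur property nor being a separable dual space implies the CAFPP.

\section{Common approximate fixed points, reflexivity and variable Lebesgue spaces}

In several classes of spaces the failure of the FPP is known to be caused by an a.i.c. of $\ell_1$. For them our theorems give a dichotomy: either commuting nonexpansive pairs always have a common fixed point, or some pair does not even have common approximate fixed points.

\medskip

Let $(\Omega,\Sigma,\mu)$ be a complete $\sigma$-finite measure space and let $p:\Omega\to[1,+\infty]$ be measurable. The variable Lebesgue space $L^{p(\cdot)}(\Omega)$ consists of the measurable functions $g$ for which the Luxemburg norm $\inf\{\alpha>0:\rho(g/\alpha)\le1\}$ is finite, where
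$$
\rho(g):=\int_{\{p<\infty\}}|g(t)|^{p(t)}\,d\mu+\esssup_{\{p=\infty\}}|g(t)|.
$$
Its fixed point properties are known.

\begin{theorem}\cite[Theorem 3.3]{DJ}, \cite{DJL}\label{known}
The space $L^{p(\cdot)}(\Omega)$ has the $w$-FPP if and only if it contains no isometric copy of $L^1[0,1]$. It has the FPP if and only if it contains no isometric copy of $\ell_1$.
\end{theorem}

\begin{theorem}\label{vls}
For $X=L^{p(\cdot)}(\Omega)$ the following are equivalent:
\begin{itemize}
\item[$a)$] $X$ contains no isometric copy of $\ell_1$.
\item[$b)$] $X$ has the FPP.
\item[$c)$] Any two commuting nonexpansive self-mappings of a closed convex bounded subset of $X$ have a common fixed point.
\item[$d)$] $X$ has the CAFPP.
\end{itemize}
Likewise, $X$ has the $w$-CAFPP if and only if it has the $w$-FPP, if and only if it contains no isometric copy of $L^1[0,1]$.
\end{theorem}

\begin{proof}
Theorem \ref{known} gives $a)\Rightarrow b)$ and Corollary \ref{positive} gives $b)\Rightarrow c)$. The implication $c)\Rightarrow d)$ is trivial, and $d)\Rightarrow a)$ follows from Theorem \ref{main}. The last sentence is proved in the same way, with Theorem \ref{weak} in place of Theorem \ref{main}.
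\end{proof}

We turn to reflexivity. B.~Maurey \cite{Ma} proved that reflexive subspaces of $L^1[0,1]$ have the FPP, and the preprint \cite{OA} proves this for all reflexive spaces. On the other hand, every nonreflexive closed subspace of $L^1[0,1]$ contains an a.i.c. of $\ell_1$ \cite{DL}. H.~Pfitzner \cite{Pf} extended this to the nonreflexive closed subspaces of any $L$-embedded space, that is, of any space $Y$ such that $Y^{**}=Y\oplus_1Z$ for some subspace $Z$.

\begin{cor}\label{refl}
\begin{itemize}
\item[$i)$] A closed subspace of $L^1[0,1]$ has the CAFPP if and only if it is reflexive.
\item[$ii)$] The same holds for the closed subspaces of any $L$-embedded space.
\item[$iii)$] A weakly sequentially complete Banach space is reflexive if and only if it has the CAFPP under every equivalent norm.
\end{itemize}
\end{cor}

\begin{proof}
Reflexivity implies the CAFPP by Corollary \ref{positive}, together with \cite{Ma} in case $i)$ and with \cite{OA} in cases $ii)$ and $iii)$. The converses in $i)$ and $ii)$ follow from Theorem \ref{main} and \cite{DL,Pf}. By Rosenthal's $\ell_1$-theorem, a nonreflexive weakly sequentially complete space has a subspace isomorphic to $\ell_1$. Every equivalent norm on a subspace extends to an equivalent norm on the whole space, so we can make this copy isometric and apply Theorem \ref{main}.
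\end{proof}

The CAFPP depends on the norm, since $\ell_1$ has it under Lin's norm \cite{Lin} and fails it under the usual one. Our last result shows that uniform convexity cannot be replaced by its local or its directional version, nor by both together.

\begin{cor}\label{rotund}
The equivalent norm $N(x):=\big(\V x\V_1^2+\V x\V_2^2\big)^{1/2}$ on $\ell_1$ is locally uniformly convex and uniformly convex in every direction, and $(\ell_1,N)$ fails the CAFPP.
\end{cor}

\begin{proof}
The convexity properties are standard. If $N(x_n)=N(y_n)=1$ and $N(x_n+y_n)\to2$, then the inequality
$$
4-N(x_n+y_n)^2\ge\big(\V x_n\V_1-\V y_n\V_1\big)^2+\V x_n-y_n\V_2^2
$$
shows that both terms on the right tend to $0$. When the differences $x_n-y_n$ lie on a fixed line through the origin, this gives $N(x_n-y_n)\to0$. When $y_n=y$ for all $n$, it gives $x_n\to y$ coordinatewise and $\V x_n\V_1\to\V y\V_1$, whence $x_n\to y$ in $\ell_1$.

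Now let $w_i$ be the average of $i$ unit vectors, chosen so that the $w_i$ have disjoint supports. Then $N(w_i)=(1+1/i)^{1/2}$. Since $N\ge\V\cdot\V_1$, the vectors $z_i=w_i/N(w_i)$ satisfy (\ref{aic}) with $1-\kappa_i=(1+1/i)^{-1/2}$, and Theorem \ref{main} applies.
\end{proof}

In all the classes considered in Theorem \ref{vls} and in Corollary \ref{refl}.i) and ii), the CAFPP turns out to be equivalent to the FPP. We do not know whether some Banach space has the first property and fails the second. The natural test case is $c_0$, to which our construction does not apply. We also do not know whether every space failing the $w$-FPP fails the $w$-CAFPP.

Finally, our counterexamples rely on the range of $J$ being a small part of its domain. They leave open the following variant of the problem: do two commuting {\it surjective} isometries of a closed convex bounded set always have a common approximate fixed point sequence?

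\end{document}
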